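\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\DeclareMathOperator{\disc}{disc}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title{Unramified alternating extensions of a positive proportion of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge5$ with $n\not\equiv3\pmod 4$. We prove that a positive proportion of real quadratic fields, and of imaginary quadratic fields, have an everywhere unramified extension with Galois group $A_n$. For general $n$, earlier constructions reached only sets of fields of density zero. The proof exhibits totally real $A_n$-extensions of $\QQ$ all of whose inertia groups have order at most $2$. They come from an explicit two-parameter family of rings of rank $n$ whose discriminant is nearly a square.
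\end{abstract}

\section{Introduction}

Gauss composition describes the class group of a quadratic field, and hence, by class field theory, its unramified abelian extensions. The nonabelian ones are much harder to find. Their classical source is a number field of degree $n$ with squarefree discriminant $D$, whose Galois closure is an $A_n$-extension of $\QQ(\sqrt D)$ unramified at all finite primes. Counting such fields is one of the principal uses of the parametrizations of rings of small rank, which O'Dorney \cite{OD} carried over to Dedekind domains in ranks up to $4$ with a view to statistical questions of this kind. Over $\QQ$, the parametrizations give:

\begin{thm}[Bhargava \cite{BhS}]
Let $n\in\{3,4,5\}$. The average number of unramified $A_n$-extensions of a quadratic field that are Galois over $\QQ$ with group $S_n$ is a positive constant.
\end{thm}

In general rank no such parametrization is available, and the results have been much weaker:
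\begin{itemize}
\item Uchida \cite{Uc} and Yamamoto \cite{Ya} found, for each $n$, infinitely many quadratic fields with an $A_n$-extension unramified at the finite primes. Yamamura \cite{Ym} dealt with the real places.
\item Kedlaya \cite{Ke} constructed $\gg Z^{1/(n-1)}$ fields of degree $n$ and any given signature whose discriminant is squarefree and at most $Z$ in absolute value.
\item Bhargava, Shankar and Wang \cite{BSW2} raised the exponent in the count of such fields to $1/2+1/(n-1)$.
\end{itemize}
There are about $Z$ quadratic fields in this range, so these constructions touch only a vanishing fraction of them. We reach a positive fraction.

\begin{thm}[see Theorem \ref{thm:unram}]\label{thm:intro}
Let $n\ge5$ with $n\not\equiv3\pmod4$. When ordered by discriminant, a positive proportion of real quadratic fields, and a positive proportion of imaginary quadratic fields, have an $A_n$-extension unramified at every place, finite or infinite.
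\end{thm}

Our extensions are Galois over $\QQ$ with group $A_n\times C_2$. If $L/\QQ$ is Galois and its inertia groups have order at most $2$, then any quadratic field that ramifies in the same way absorbs all the ramification of $L$. Such an $L$ can exist only if its group is generated by involutions. The converse problem was studied by K\"onig, Rabayev and Sonn, whose result is the closest predecessor of ours.

\begin{thm}[\cite{KRS}]
Each of $A_5$, $\mathrm{PSL}_2(7)$ and $\mathrm{PSL}_3(3)$ is the Galois group of infinitely many extensions of $\QQ$ whose inertia groups all have order at most $2$.
\end{thm}

Further groups are treated in \cite{KNS}. For $S_n$ a squarefree discriminant suffices. For $A_n$, on the other hand, the standard families have the wrong inertia: Mestre's \cite{Me}, for instance, is ramified by $3$-cycles. As far as we know, the problem had not been solved for any infinite set of alternating groups. We prove:

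\begin{thm}[see Theorems \ref{thm:odd} and \ref{thm:even}]\label{thm:main}
Let $n\ge5$ with $n\not\equiv3\pmod4$. Let $S$ be a finite set of primes, not containing $2$ if $n\equiv5\pmod8$. There are infinitely many totally real Galois extensions of $\QQ$ with group $A_n$ that are unramified at $S$ and have all inertia groups of order at most $2$.
\end{thm}

The strategy of specializing a cover of the line, while correcting finitely many primes by approximation, is well established \cite{Be,PV,KRS,KNS}. Our contribution is the cover. We start from a twisted Chebyshev polynomial, whose two finite branch cycles are involutions, and give it one additional pole. (Rational functions of this sort are classical in approximation theory.) The pole enlarges the dihedral monodromy group to $S_n$ at the cost of one transposition. It also supplies a parameter with which to remove the ramification at small primes. Unless $n\equiv3\pmod4$, there is then a base change of genus zero that removes both the odd involutions and the long cycle at infinity. The case $n\equiv3\pmod4$ is not settled here.

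\subsection{Outline}
Section \ref{sec:spec} contains two specialization lemmas. Section \ref{sec:family} introduces the family of rings and computes its discriminant and monodromy, and section \ref{sec:local} lists some of its members over local fields. Sections \ref{sec:odd} and \ref{sec:even} prove Theorem \ref{thm:main} for odd and even $n$. Section \ref{sec:unram} deduces Theorem \ref{thm:intro}, together with a version over any number field.

\section{Specialization}\label{sec:spec}

\begin{defn}
A separable polynomial over $\QQ_p$ or $\Qb((t))$ is \emph{unramified} if its splitting field has ramification index $1$, and \emph{nearly unramified} if the index is at most $2$. Over $\QQ$ or $\Qb(t)$, we apply these terms at a place by passing to the completion.
\end{defn}

Since $\Qb((t))$ has only one quadratic extension, a separable polynomial over it is nearly unramified exactly when its irreducible factors have degree at most $2$.

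We will repeatedly use the following consequence of Krasner's lemma, which also holds at the real place: the isomorphism class of the algebra $\QQ_v[X]/(f)$ is a locally constant function of the monic separable polynomial $f$. This class determines the splitting field and the square class of the discriminant, and it is unchanged by rescaling $X$.

\begin{lem}[cf.~\cite{Be}]\label{lem:almostall}
Let $F\in\QQ(t)[X]$ be monic, separable, and nearly unramified at every point of $\Qb$. For all but finitely many primes $p$, the polynomial $F(t_0,X)$ is nearly unramified for every $t_0\in\ZZ_p$ at which it is defined and separable. If $F$ is also nearly unramified at $t=\infty$, the same holds for $t_0\in\QQ_p$.
\end{lem}
\begin{proof}
Let $\Sigma\subset\Qb$ consist of the poles of the coefficients of $F$ and the zeros of $\disc F$. At each $b\in\Sigma$, the roots of $F$ are Laurent series in $(t-b)^{1/2}$. By Eisenstein's theorem on algebraic power series, the coefficients of all these series lie in a ring $R=\OO_M[1/d]$, where $M$ is a number field and $d\ge1$. Enlarge $M$ and $d$ so that $\Sigma\subset R$, so that $M$ is unramified away from $d$, and so that the coefficients of $F$ and $(\disc F)^{-1}$ lie in $R[t,(t-b)^{-1}:b\in\Sigma]$.

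Let $p\nmid d$, and embed $M$ in a finite unramified extension $M'$ of $\QQ_p$. If every $t_0-b$ is a unit, then $F(t_0,X)$ has integral coefficients and unit discriminant, so it is unramified. Otherwise $0<|t_0-b|<1$ for some $b$. The series at $b$ then converge, and $F(t_0,X)$ splits over $M'(\sqrt{t_0-b})$. For the last assertion, apply the same argument to $F(1/t,X)$.
\end{proof}

\begin{defn}
A monic separable $F\in\QQ(t)[X]$ of degree $n$ is \emph{admissible} if its Galois group over both $\QQ(t)$ and $\Qb(t)$ is $A_n$, and it is nearly unramified at every point of $\Qb\cup\{\infty\}$.
\end{defn}

\begin{lem}[cf.~\cite{PV,KRS}]\label{lem:glue}
Let $F$ be admissible of degree $n\ge5$. Suppose that for every place $v$ of $\QQ$ we are given $t_v\in\QQ_v$ such that $F(t_v,X)$ is defined and separable, and is nearly unramified if $v$ is finite. Let $S$ be a finite set of places. Then infinitely many $A_n$-extensions of $\QQ$ arise as splitting fields of polynomials $F(t_0,X)$, $t_0\in\QQ$, that are nearly unramified at every prime and define the same $\QQ_v$-algebra as $F(t_v,X)$ for all $v\in S$.
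\end{lem}
\begin{proof}
Add to $S$ the exceptional primes of Lemma \ref{lem:almostall}. Every $t_0\in\QQ$ close enough to $t_v$ for all $v\in S$ then has the required local behavior. Given a number field $M$, the polynomial $F(t_0,X)$ has group $A_n$ over $M$ for all $t_0$ outside a thin subset of $\QQ$. The complement of a thin set is dense in $\prod_{v\in S}\QQ_v$. (For both facts see \cite{Se}, Chapter 3.) Taking $M$ to be the compositum of the fields already found, we obtain a new one.
\end{proof}

\section{A family of rings of rank $n$}\label{sec:family}

From now on $n\ge5$, and we abbreviate
\[
N=n-1,\qquad k=n-2.
\]
Consider the quadratic algebra over $\ZZ[a,X]$ generated by an element $z$ with $z+\bar z=X$ and $z\bar z=a$. Define $Y,P,Q\in\ZZ[a,X]$ by
\begin{align*}
Y&=(z-1)(\bar z-1)=1+a-X,\\
P&=z^k(z-1)^2+\bar z^k(\bar z-1)^2,\\
(z-\bar z)Q&=z^k(z-1)^2-\bar z^k(\bar z-1)^2.
\end{align*}
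The polynomials $P$ and $Q$ are monic in $X$ of degrees $n$ and $N$, and every monomial $X^ia^j$ of $P$ has $i+2j\le n$. Our family is the rank-$n$ algebra over $\ZZ[a,u]$ defined by
\[
f_{a,u}(X)=P-uY.
\]
Since $P(1+a)=a^k(a-1)^2$, the function $\phi=P/Y$ has degree $n$ whenever $a\ne0,1$, and the roots of $f_{a,u}$ are its fiber over $u$. Put
\[
X_0=\frac{k+na}{N},\qquad u_0=\phi(X_0)=\frac{N\,P(X_0)}{1-a}.
\]
The polynomial $P(X_0)\in\QQ[a]$ has degree $n$ and vanishes at $a=1$. Therefore
\begin{equation}\label{eq:u0}
u_0\in\QQ[a],\qquad\deg u_0=N,\qquad u_0(0)=k^k/N^N\ne0.
\end{equation}

\begin{lem}
Writing $\phi'=d\phi/dX$, we have
\begin{equation}\label{eq:ids}
\phi^2-4a^k=\frac{(X^2-4a)Q^2}{Y^2},\qquad
\phi'=\frac{N(X_0-X)Q}{Y^2}.
\end{equation}
If $n$ is even, then $Q=AB$, where $A,B\in\ZZ[a,X]$ are monic in $X$ of degrees $n/2$ and $n/2-1$, and
\begin{equation}\label{eq:squares}
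P+2a^{k/2}Y=A^2,\qquad P-2a^{k/2}Y=(X^2-4a)B^2.
\end{equation}
\end{lem}
\begin{proof}
Let $\psi=z^k(z-1)/(\bar z-1)$. Then $\psi+\bar\psi=\phi$, $\psi\bar\psi=a^k$, and $\psi-\bar\psi=(z-\bar z)Q/Y$, which gives the first identity. The derivation $z\,d/dz$, with $a$ held fixed, sends $\bar z$ to $-\bar z$ and $X$ to $z-\bar z$. It multiplies $\psi$ by
\[
k+\frac z{z-1}+\frac{\bar z}{\bar z-1}=\frac{N(X_0-X)}{Y}
\]
and $\bar\psi$ by the negative of this. The second identity follows. For even $n$, set $\alpha=z^{k/2}(z-1)$ and take $A=\alpha+\bar\alpha$ and $B=(\alpha-\bar\alpha)/(z-\bar z)$.
\end{proof}

\begin{prop}\label{prop:disc}
Let $\kappa=(-1)^{n(n-1)/2}(-N)^N$. Then
\[
\disc f_{a,u}=\begin{cases}
\kappa\,(u-u_0)(u^2-4a^k)^{N/2},&n\text{ odd},\\
\kappa\,(u-u_0)(u+2a^{k/2})^{n/2}(u-2a^{k/2})^{n/2-1},&n\text{ even}.
\end{cases}
\]
\end{prop}
\begin{proof}
Work over $\QQ(a)$, and let $W=Y^2\phi'=N(X_0-X)Q$. At a root $\rho$ of $f_{a,u}$ we have $W(\rho)=f_{a,u}'(\rho)Y(\rho)$, and $\prod_\rho Y(\rho)=P(1+a)$ does not depend on $u$. Also $W(1+a)=P(1+a)\ne0$. Computing the resultant of $f_{a,u}$ and $W$ in two ways gives
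\[
\disc f_{a,u}=C\prod_{W(x)=0}(u-\phi(x))
\]
with $C$ independent of $u$. As $t\to\infty$ we have $t^{-n}f_{a,t^N}(tX)\to X^n+X$, so $C=\disc(X^n+X)=\kappa$.

By \eqref{eq:ids}, $\phi$ takes the values $\pm2a^{k/2}$ at the roots of $Q$. For odd $n$ these two values are conjugate over $\QQ(a)$, so they occur equally often. For even $n$ their multiplicities are given by \eqref{eq:squares}.
\end{proof}

\begin{examp}
For $n=5$ and $a=2$,
\[
f_{2,u}=X^5-2X^4-9X^3+16X^2+14X-16+u(X-3)
\]
has discriminant $(256u+29701)(u^2-32)^2$.
\end{examp}

\begin{lem}\label{lem:mult}
Let $a,u\in\Qb$ with $a\ne0$. All roots of $f_{a,u}$ have multiplicity at most $2$, with one exception: if $a\ne1$, $u=u_0(a)$ and $u^2=4a^k$, then the root $X_0$ has multiplicity $4$ or $3$, according as $X_0^2\ne4a$ or $X_0^2=4a$.
\end{lem}
\begin{proof}
If $a=1$, then $f_{1,u}=(X-2)(D(X)+u)$, where $D(z+z^{-1})=z^N+z^{-N}$. The roots $2\cos(j\pi/N)$, $0<j<N$, of $D'$ are simple and different from $2$, so the claim holds.

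If $a\ne1$, the multiplicity $\mu$ of a root $x$ is the ramification index of $\phi$ at $x$. When $u^2\ne4a^k$, \eqref{eq:ids} gives $Q(x)\ne0$ and hence $\mu\le2$. When $u^2=4a^k$, let $i$, $j$, $q$ be the orders of $X^2-4a$, $X-X_0$, $Q$ at $x$. Then \eqref{eq:ids} gives $\mu=i+2q$ and $\mu-1=j+q$. Hence $\mu=2-i+2j$, where $i,j\in\{0,1\}$.
\end{proof}

Call $a\in\QQ$ \emph{general} if $a\ne0,1$ and $u_0(a)^2\ne4a^k$. By \eqref{eq:u0}, all but finitely many $a$ are general.

\begin{prop}\label{prop:adm}
Let $a$ be general, and let $U\in\QQ(t)$ be nonconstant. Suppose that
\begin{enumerate}
\item[(a)] the order of every pole of $U$, including one at $\infty$, is divisible by $N$;
\item[(b)] the Galois closure of $\Qb(t)/\Qb(U)$ is solvable;
\item[(c)] $\disc f_{a,U}$ is a square in $\QQ(t)$.
\end{enumerate}
Then $f_{a,U}$ is admissible.
\end{prop}
\begin{proof}
The group of $f_{a,u}$ over $\Qb(u)$ is the monodromy group of $\phi$, so it is transitive. The poles of $\phi$ have orders $N$ and $1$, so inertia at $u=\infty$ is generated by an $N$-cycle, and the group is doubly transitive. The discriminant has a simple zero at $u_0$, so the group contains a transposition. It is therefore $S_n$.

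As $A_n$ is perfect, (b) implies that the group over $\Qb(t)$ still contains $A_n$. By (c), the group over $\QQ(t)$ is contained in $A_n$. Inertia at finite values of $u$ has order at most $2$ by Lemma \ref{lem:mult}, and base change can only shrink it. Above $u=\infty$ it becomes trivial by (a) and Abhyankar's lemma.
\end{proof}

\section{Members of the family over local fields}\label{sec:local}

\begin{lem}\label{lem:local}
Let $p$ be a prime and $b\in\QQ_p^\times$. In (a)--(c), the parameters lie in $\QQ_p$, and $f_{a,u}$ defines the same $\QQ_p$-algebra as the polynomial indicated.
\begin{enumerate}
\item[(a)] For $a$ fixed, $t$ sufficiently large, and $u/t^N$ sufficiently close to $b$: the polynomial $X^n+bX$.
\item[(b)] For $a=\eps^{-3}$ and $u=b\eps^{-2k-1}$, with $\eps\ne0$ sufficiently small: the polynomial $X^n-b$.
\item[(c)] For $a=0$ and $u=b\eps^k$, with $\eps\ne0$ sufficiently small: a separable product of $X^k-b$ and two linear factors.
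\end{enumerate}
Over $\RR$ we have:
\begin{enumerate}
\item[(d)] If $a>1$, then $f_{a,0}$ has $n$ distinct real roots.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), $t^{-n}f_{a,u}(tX)$ tends to $X^n+bX$.

In (b), consider $\eps^{2n}f_{a,u}(X/\eps^2)$. A monomial $X^ia^j$ of $P$ becomes $\eps^{2n-2i-3j}X^i$, which tends to zero unless $i=n$. The term $-uY$ becomes $-b(1+\eps^3-\eps X)$. So the limit is $X^n-b$.

In (c), $f_{0,u}=(X-1)(X^{k+1}-X^k+u)$. By Hensel's lemma the second factor is $(X-\rho)g(X)$, where $\rho\in\QQ_p$ tends to $1$, and $\rho\ne1$ because $u\neq0$. Moreover
\[
\eps^{-k}g(\eps X)=\frac{\eps X^{k+1}-X^k+b}{\eps X-\rho}\longrightarrow X^k-b.
\]

In (d), take $z=\sqrt a\,e^{i\omega}$ with $0\le\omega\le\pi$. Since $\sqrt a>1$, the argument of $z^k(z-1)^2$ moves continuously from $0$ to $n\pi$. Its real part $P/2$ therefore vanishes at $n$ distinct values of $X=2\sqrt a\cos\omega$.
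\end{proof}

\section{Odd degree}\label{sec:odd}

\begin{thm}\label{thm:odd}
Theorem \ref{thm:main} holds for $n\equiv1\pmod4$. The completions of the fields at $2$ can be taken to lie in $\QQ_2^{\mathrm{ur}}(\sqrt{-1})$.
\end{thm}
\begin{proof}
Here $4\mid N$, and $\kappa=N^N$ is a square. By Proposition \ref{prop:disc}, a separable $f_{a,u}$ has square discriminant exactly when $u-u_0(a)$ is a square.

Let $T$ consist of $\infty$ and the primes dividing $N$. For each $v\in T$, Lemma \ref{lem:local} provides a separable member $f_{a_v,u_v}$ over $\QQ_v$ with square discriminant, as follows.
\begin{itemize}
\item At $\infty$, take a member with all roots real.
\item If $v=p$ is odd, or if $p=2$ and $n\equiv1\pmod8$, realize the algebra of $X^n-1$. It is unramified. Its discriminant $n^n$ is a square in $\QQ_p$, because $n\equiv1$ modulo $p$ or $8$ respectively.
\item If $v=2$ and $n\equiv5\pmod8$, realize the algebra of $X^n+2^{N/2}X$. Its discriminant $N^N2^{nN/2}$ is a square. Since $(1+\sqrt{-1})^N=-2^{N/2}$, its splitting field is $\QQ_2(\zeta_N)$. This lies in $\QQ_2^{\mathrm{ur}}(\sqrt{-1})$ because $N/4$ is odd.
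\end{itemize}
Write $u_v=u_0(a_v)+y_v^2$. By weak approximation, there is $(a,y)\in\QQ^2$, with $a$ general, such that $f_{a,u_0(a)+y^2}$ has these same algebras at all $v\in T$. Set
\[
U(t)=u_0(a)+(y+t^{N/2})^2.
\]
This polynomial has degree $N$ and is a composition of cyclic covers, and $U-u_0(a)$ is a square. So $f_{a,U}$ is admissible by Proposition \ref{prop:adm}.

For $v\in T$, take $t_v=0$. For $p\notin T$, take $t_p$ to be $p$-adically large. By Lemma \ref{lem:local}(a) we then get the algebra of $X^n+X$, which is unramified since $p\nmid 2N$. Lemma \ref{lem:glue}, applied with $S\cup T$, completes the proof.
\end{proof}

\section{Even degree}\label{sec:even}

Let $n$ be even, and put
\[
c=(-1)^{n/2+1}N,\qquad e=e(a)=2(-1)^{n/2}a^{k/2}.
\]
By Proposition \ref{prop:disc}, the discriminant of $f_{a,u}$ is $c(u-u_0)(u-e)$ times a square in $\QQ[a,u]$. It is convenient to use the coordinate $\theta$ given by
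\begin{equation}\label{eq:theta}
u=e+\theta\,(u_0-e).
\end{equation}
A nonzero discriminant then lies in the square class of $c\,\theta(\theta-1)$.

\subsection{The base change}
Define $\Theta\in\QQ(t)$ by
\[
\Theta(t)=\frac{\eta^N+\eta^{-N}+2}{4},\qquad\eta=\frac{t+\sqrt c}{t-\sqrt c}.
\]
Over $\Qb$ this is a dihedral Galois cover with two poles of order $N$. Moreover $\Theta(\Theta-1)=(\eta^N-\eta^{-N})^2/16$ is $c$ times a square in $\QQ(t)$. Let $F(a,t,X)$ be the polynomial obtained from $f_{a,u}$ by putting $\theta=\Theta(t)$ in \eqref{eq:theta}. By Proposition \ref{prop:adm}, it is admissible for each general $a$.

\begin{lem}\label{lem:evenlocal}
For each prime $p$, there is $(a_p,t_p)\in\QQ_p^2$ such that $F(a_p,t_p,X)$ is defined, separable and unramified. For each general $a>1$, there is $t_\infty\in\RR$ such that $F(a,t_\infty,X)$ has $n$ distinct real roots.
\end{lem}
\begin{proof}
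Suppose that $\theta\in\QQ_v$ satisfies $\theta(\theta-1)=cw^2$ with $w\in\QQ_v^\times$. Then
\[
\xi=2\theta-1+2w\sqrt c
\]
has norm $1$ in the quadratic \'etale algebra $\QQ_v[\sqrt c]$, and $\theta=(\xi+\xi^{-1}+2)/4$. If $\xi=\eta^N$ with $\eta$ of norm $1$, then $\eta\ne1$, and Hilbert's Theorem 90 gives $t\in\QQ_v$ with $\Theta(t)=\theta$. Since $N$ is odd, such an $\eta$ always exists for $v=\infty$. With Lemma \ref{lem:local}(d), this proves the second assertion. For $v=p$, the $N$th powers form an open subgroup of the norm-one group containing $-1$. So $\eta$ exists whenever $\theta$ is sufficiently small.

Choose $m\in\{n,k\}$ such that $p\nmid m$ if $p$ is odd, and $m\equiv2\pmod4$ if $p=2$. The polynomial $X^m+(-1)^{m/2}$ has square discriminant $m^m$. It is unramified over $\QQ_p$; for $p=2$, note that its splitting field is $\QQ_2(\zeta_{m/2})$. Apply Lemma \ref{lem:local}(b) if $m=n$, or (c) if $m=k$, with $b=-(-1)^{m/2}$. We obtain unramified members $f_{a,u}$ with square discriminant.

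It remains to check that $\theta=(u-e)/(u_0-e)$ tends to zero with $\eps$. In case (b), the quantities $u$, $e$, $u_0$ have orders of magnitude $\eps^{-2k-1}$, $\eps^{-3k/2}$, $\eps^{-3k-3}$, by \eqref{eq:u0}. In case (c), we have $e=0$ and $u\to0$, while $u_0(0)\ne0$.
\end{proof}

\subsection{Varying the parameter}
We can impose the conditions of Lemma \ref{lem:evenlocal} on $a$ at only finitely many primes. The chosen $a$ then brings new bad primes of its own, such as those dividing $u_0(a)-e(a)$. The next lemma shows that these do no harm.

\begin{lem}\label{lem:vertical}
Fix $\theta\in\QQ\setminus\{0,1\}$, and let $G\in\QQ[a][X]$ be $f_{a,u}$ with $u$ given by \eqref{eq:theta}. Then $G$ is separable and is nearly unramified at every point $a_0\in\Qb$.
\end{lem}
\begin{proof}
At $a=0$ we have $u=\theta u_0(0)$, which differs from $0$ and from $u_0(0)$. So $\disc G$ does not vanish there. This proves separability and disposes of $a_0=0$.

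Let $a_0\ne0$, and let $\OO=\Qb[[a-a_0]]$ have maximal ideal $\mm$. By Hensel's lemma, $G$ splits over $\OO$ into factors whose degrees are the multiplicities of the roots of $G(a_0,X)$. By Lemma \ref{lem:mult} there is at most one factor $H$ of degree greater than $2$, and we must split it further.

If $H$ exists, then $a_0\ne1$ and $u(a_0)=u_0(a_0)$. Since $\theta\ne1$, it follows that $u_0(a_0)=e(a_0)$. Put $x=X_0(a_0)$. In $\OO[[X-x]]$ the element $Y$ is a unit, and $H$ is the Weierstrass polynomial of
\begin{equation}\label{eq:GY}
G/Y=(\phi(X)-e)-\theta\,(\phi(X_0)-e).
\end{equation}
By \eqref{eq:squares}, $\phi-e$ is either $A^2/Y$ or $(X^2-4a)B^2/Y$. There are two cases.

\emph{Case 1: $x^2\ne4a_0$ and $\deg H=4$.} The units $Y$ and $X^2-4a$ are squares in $\OO[[X-x]]$. Hence $\phi-e=g^2$, where $g$ modulo $\mm$ vanishes to order $2$ at $x$. Now \eqref{eq:GY} factors as
\[
\bigl(g(X)-\sqrt\theta\,g(X_0)\bigr)\bigl(g(X)+\sqrt\theta\,g(X_0)\bigr).
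\]
As $g(X_0)\in\mm$, both factors have Weierstrass degree $2$. So $H$ is a product of two quadratics over $\OO$.

\emph{Case 2: $x^2=4a_0$ and $\deg H=3$.} The multiplicity is odd, so $\phi-e=(X^2-4a)B^2/Y$, and $x$ is a simple root of both $X^2-4a$ and $B$ modulo $\mm$. Lift it to roots $x_1,x_2\in\OO$ of these two polynomials. Then $\phi-e$ is a unit times $(X-x_1)(X-x_2)^2$. The element $\delta=x_2-x_1\in\mm$ is nonzero. Indeed, otherwise the resultant of $X^2-4a$ and $B$ would vanish identically, and $f_{a,e}$ would have a triple root for general $a$, contrary to Lemma \ref{lem:mult}.

Substitute $X=x_1+\delta T$. Then $\delta^{-3}(\phi-e)$ is a power series in $T$ over $\OO$ whose coefficients tend to zero. Its reduction is $\gamma\,T(T-1)^2$ for some $\gamma\in\Qb^\times$. By Hensel's lemma it has a critical point $T_0\in\OO$ with $T_0\equiv1/3$. At this point $\phi\ne e$, and $\phi\ne-e$ because $e$ is a unit. So \eqref{eq:ids} shows that $X_0=x_1+\delta T_0$. After division by $\gamma\delta^3$, the series \eqref{eq:GY} therefore reduces to
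\[
T(T-1)^2-4\theta/27.
\]
This cubic is separable because $\theta\ne0,1$. Its three roots lift to $\OO$, so $H$ splits completely.
\end{proof}

\begin{thm}\label{thm:even}
Theorem \ref{thm:main} holds for even $n\ge6$.
\end{thm}
\begin{proof}
Fix $t_*\in\QQ$ such that $\Theta(t_*)$ is defined and is not $0$ or $1$. By Lemma \ref{lem:vertical}, we may apply the first part of Lemma \ref{lem:almostall} to $F(a,t_*,X)$, with $a$ as the variable. We obtain a finite set of primes $S'\supseteq S$ with the following property: if $p\notin S'$, $a\in\ZZ_p$, and $F(a,t_*,X)$ is separable, then it is nearly unramified.

For $p\in S'$, take $(a_p,t_p)$ from Lemma \ref{lem:evenlocal}. Consider the rational numbers $a$ that are integral outside $S'$ and, for each $p\in S'$, so close to $a_p$ that $F(a,t_p,X)$ is still separable and unramified. By the Chinese Remainder Theorem they include an infinite arithmetic progression. Choose among them a general $a>1$ for which $F(a,t_*,X)$ is separable.

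The polynomial $F(a,t,X)$ is admissible. Put $t_p=t_*$ for $p\notin S'$, and take $t_\infty$ from Lemma \ref{lem:evenlocal}. Lemma \ref{lem:glue}, applied with $S\cup\{\infty\}$, gives the required fields.
\end{proof}

\section{Unramified extensions}\label{sec:unram}

\begin{thm}\label{thm:unram}
Let $\Gamma=A_{n_1}\times\cdots\times A_{n_r}$, where each $n_i\ge5$ and $n_i\not\equiv3\pmod4$.
\begin{enumerate}
\item[(a)] There is an odd squarefree integer $m$ such that every quadratic field whose discriminant $D$ satisfies $m\mid D$ and $D\equiv12\pmod{16}$ has an everywhere unramified $\Gamma$-extension. The second condition may be dropped if no $n_i$ is congruent to $5$ modulo $8$.
\item[(b)] For any number field $E$, a positive proportion of its quadratic extensions, and of its quartic extensions with group $S_4$, have an everywhere unramified $\Gamma$-extension. Here extensions are ordered by the norm of the relative discriminant.
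\end{enumerate}
\end{thm}
\begin{proof}
By Theorems \ref{thm:odd} and \ref{thm:even}, choose distinct totally real fields $L_1,\dots,L_r$ with groups $A_{n_i}$ and with inertia of order at most $2$. Take $L_i$ unramified at $2$ unless $n_i\equiv5\pmod8$, and in that case take its completions at $2$ inside $\QQ_2^{\mathrm{ur}}(\sqrt{-1})$. The groups are simple and nonabelian, so the compositum $L$ has group $\Gamma$.

Put $d_p=p$ for odd $p$, and $d_2=-1$. For odd $p$ the field $\QQ_p^{\mathrm{ur}}$ has only one quadratic extension. Hence, for every $p$,
\begin{equation}\label{eq:absorb}
\text{the completions of $L$ at $p$ lie in }\QQ_p^{\mathrm{ur}}(\sqrt{d_p}).
\end{equation}
Let $K$ be a number field such that $\sqrt{d_p}\in K_w^{\mathrm{ur}}$ whenever $p$ ramifies in $L$ and $w\mid p$. By \eqref{eq:absorb}, $LK/K$ is unramified at the finite places. It is unramified at the infinite places because $L$ is totally real.

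For (a), let $m$ be the product of the odd primes that ramify in $L$. The conditions on $D$ ensure that $K=\QQ(\sqrt D)$ has the property just described. The group of $LK/K$ is $\Gamma$, since $\Gamma$ has no subgroup of index $2$.

For (b), we have infinitely many choices for each $L_i$, so we may take $L$ linearly disjoint from $E$. Let $d\in\{2,4\}$. Among the degree-$d$ extensions $K/E$ with group $S_d$, those with prescribed \'etale algebras $K\otimes_EE_v$ at finitely many places have positive density \cite{BSW1}. At each $v$ above a prime $p$ ramified in $L$, prescribe the product of $d/2$ copies of $E_v[X]/(X^2-d_p)$. Then $LK/K$ is everywhere unramified. Its group is $\Gamma$, because $\Gamma$ is perfect and $S_d$ is solvable.
\end{proof}

The discriminants in (a) have positive density among the fundamental discriminants of either sign. This proves Theorem \ref{thm:intro}.

\section{Conclusion}
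For three of the four classes of $n$ modulo $4$, the number of quadratic fields with $|D|\le Z$ that have an unramified $A_n$-extension is now known to have order of magnitude $Z$. No parametrization of all rings of rank $n$ was needed. The proportion obtained is very small, and we do not determine the true one. Nor do we prove that the average number of these extensions is infinite, as Wood's heuristics \cite{Wo} predict.

When $n\equiv3\pmod4$, Proposition \ref{prop:disc} shows that all three finite branch cycles of $\phi$ are odd. A curve over which these and the $N$-cycle at infinity all become trivial covers an orbifold of signature $(2,2,2,N)$, and so has genus at least $2$. The remaining alternating groups therefore seem to require a different family.

\end{document}
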